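\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Rat}{\mathrm{Rat}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
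\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Motivic classes and cohomology of bow varieties of affine type A}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D20; Secondary 14D21, 16G20, 17B56}
\keywords{bow variety, generating series, Grothendieck ring, Lie algebra cohomology}

\begin{document}

\begin{abstract}
We determine the class in the Grothendieck ring of every smooth Cherkis bow variety $\cM(d,e,f)$ of affine type A. The generating series is an infinite product, and it specializes to the Euler number formula of Gyenge and Rim\'anyi. We then compute the rational cohomology of all these varieties, together with its weights, by an explicit Chevalley--Eilenberg complex for the positive part of $\widehat{\mathfrak{gl}}_n$. As applications we prove the stabilization conjecture of Gyenge and Rim\'anyi, also for ordinary Betti numbers, and we find the exact range of D5 charges for which odd cohomology never occurs.
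\end{abstract}

\maketitle

\section{Introduction}

Cherkis introduced bow varieties to describe instantons on multi-Taub-NUT spaces \cite{Ch}, and Nakajima and Takayama realized them by quiver representations \cite{NT}. In affine type A the input is a circular brane diagram with $m\ge1$ NS5 branes and $n\ge1$ D5 branes. Up to Hanany-Witten transitions it is encoded by an integer $d$ and charge vectors $e\in\Z^n$, $f\in\Z^m$ with equal sums. The resulting smooth variety $\cM(d,e,f)$ is empty or has dimension $2N$, where
\[
N=nd+\sum_{i=1}^n(n-i)e_i-\sum_{j=1}^m\binom{f_j}{2}.
\]

Gyenge and Rim\'anyi \cite[Theorem~1.1]{GR} counted torus fixed points and obtained
\begin{equation}\label{eq:GR}
\sum_{d}\chi(\cM(d,e,f))q^d=\sum_{c}q^{\sum_{i,j}\binom{c_{ij}}2}\prod_{l\ge1}(1-q^l)^{-nm},
\end{equation}
where $c$ runs over the integer matrices with row sums $e$ and column sums $f$. They refined this by Bia\l ynicki-Birula cells. They show that the cells cover the variety when $e_1\le\dots\le e_n\le e_1+m+1$, and they enumerate the cells in closed form when $m=1$ or $n=1$. Betti numbers were known earlier for quiver varieties \cite{NY,Ha}, and in finite type for almost dominant weights \cite{KP}. For general $e$ the cells miss part of the variety. There may be no fixed points at all, and there may be odd cohomology \cite{Ji}.

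\smallskip

Our first result lifts \eqref{eq:GR} to the Grothendieck ring of varieties, with no condition on $m$, $n$, $e$ or $f$. Write $\LL$ for the class of the affine line.

\begin{theorem}[Theorem~\ref{thm:motivic}]\label{thm:main1}
The class $[\cM(d,e,f)]\in K_0(Var)$ is $\LL^N$ times the coefficient of $q^dx^ey^f$ in
\begin{multline}\label{eq:product}
\prod_{l\ge1}\prod_{i=1}^n\prod_{j=1}^m\bigl(1+q^{l-1}x_iy_j\bigr)\bigl(1+q^lx_i^{-1}y_j^{-1}\bigr)\\
\times\prod_{1\le i<i'\le n}\frac{1-x_i/x_{i'}}{1-\LL\,x_i/x_{i'}}\;
\prod_{l\ge1}\prod_{i,i'=1}^n\frac{1-q^lx_i/x_{i'}}{1-\LL\,q^lx_i/x_{i'}}.
\end{multline}
\end{theorem}

The denominators are expanded as geometric series, and nothing is inverted in $K_0(Var)$. At $\LL=1$ the second line disappears, and the Jacobi triple product turns the first line into \eqref{eq:GR}. The product form arises only after summing over the charges, so it is compatible with the negative result \cite[Corollary~7.15]{GR}.

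In the presence of odd cohomology the class does not determine the Betti numbers. Our second result does. Let $\fn$ be the positive part of $\widehat{\mathfrak{gl}}_n$, and let $\cF_f$ be the tensor product of the fermionic Fock spaces of charges $-f_1,\dots,-f_m$. A subscript $d,e$ denotes a weight space; see Section~\ref{sec:CE}.

\begin{theorem}[Theorem~\ref{thm:cohomology}]\label{thm:main2}
For every $(d,e,f)$ the rational cohomology of $\cM(d,e,f)$ is of Hodge--Tate type, and for all integers $\mu,\nu$
\[
\gr^W_{2N+2\nu}H_c^{2N+2\nu+\mu}\bigl(\cM(d,e,f),\Q\bigr)\cong H^\mu\bigl(\fn,\ \cF_f\otimes S^\nu\fn^*\bigr)_{d,e}.
\]
\end{theorem}

The right-hand side is the cohomology of an explicit finite-dimensional complex. We do not have a closed formula for its dimension in general, but the complex is effective enough to settle two questions. The first is \cite[Conjecture~7.13]{GR}, which was posed for virtual Poincar\'e polynomials.

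\begin{corollary}[Theorem~\ref{thm:stable}]
Fix $e$ and $f$. As $d\to\infty$, both the virtual and the ordinary Poincar\'e polynomial of $\cM(d,e,f)$ agree with $\prod_{l\ge1}(1-t^{2l})^{-m}$ in a range of degrees growing linearly with $d$.
\end{corollary}

\begin{corollary}[Theorem~\ref{thm:odd}]\label{cor:main4}
Fix $m$ and $e$. The odd rational cohomology of $\cM(d,e,f)$ vanishes for all $d$ and $f$ if and only if $-1\le e_{i'}-e_i\le m+1$ for all $1\le i<i'\le n$.
\end{corollary}

The proofs of the two main theorems do not use the torus action. First, Hanany-Witten transitions make one map at each NS5 brane surjective. Second, a normal form for the remaining data stratifies the variety by iterated affine bundles over spaces of rational functions. Third, we determine the connecting maps between the strata by deforming the variety and gluing representations with disjoint spectra.

Several ingredients have precedents. The second line of \eqref{eq:product} is of Gindikin--Karpelevich type. Such factors count points on fibres of open zastava spaces \cite{BFK}; see also \cite{BEMSV} for classes of spaces of based maps to flag varieties. Our strata are related to Kuznetsov's strata in Laumon spaces \cite{Ku}. The normal form combines the idea of canonical Hilbert--Burch matrices \cite{CV} with the recovery of a linear system from its trajectories \cite{FT}. Products defined by discs appear in \cite{BM}, and Braverman and Gaitsgory obtained Lie algebra cohomology from factorization in finite type \cite{BG}. Nakajima used a deformation of bow varieties to pass from $\widehat{\mathfrak{sl}}_n$ to $\mathfrak{gl}_\infty$ \cite{Na}. Cohomology groups like those in Theorem~\ref{thm:main2} were studied by Broer \cite{Br} and, for dominant affine weights, by Slofstra \cite{Sl}. The condition in Corollary~\ref{cor:main4} is the affine form of the one in \cite{Br,KP}.

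Section~\ref{sec:bow} fixes notation and carries out the Hanany-Witten reduction. The normal form is established in Section~\ref{sec:chains}. Theorem~\ref{thm:main1} is proved in Section~\ref{sec:series}, and Theorem~\ref{thm:main2} in Section~\ref{sec:coh}. Section~\ref{sec:appl} contains the applications. Cohomology has rational coefficients throughout.

\section{Brane diagrams and bow varieties of type $\hat A$}\label{sec:bow}

\subsection{Bow varieties}
We use the conventions of \cite[Section~2]{GR}. The 5-branes of a standard diagram are $F_1,\dots,F_m$ (NS5) followed by $E_1,\dots,E_n$ (D5), from left to right around a circle. The D3 branes to the left and right of a 5-brane $G$ are $G^-$ and $G^+$. Their multiplicities are determined by
\[
d_{E_1^-}=d,\qquad e_i=d_{E_i^+}-d_{E_i^-},\qquad f_j=d_{F_j^-}-d_{F_j^+}.
\]
Each D3 brane $X$ carries a complex vector space $V_X$ of dimension $d_X$ with an endomorphism $B_X$. A D5 brane $E$ carries a map $A_E\colon V_{E^+}\to V_{E^-}$, a vector $a_E\in V_{E^-}$ and a covector $b_E\in V_{E^+}^*$. An NS5 brane $F$ carries maps $C_F\colon V_{F^+}\to V_{F^-}$ and $D_F\colon V_{F^-}\to V_{F^+}$. The variety $\cM(d,e,f)$ is the quotient by $\prod_XGL(V_X)$ of the set of solutions of
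\[
B_{E^-}A_E-A_EB_{E^+}+a_Eb_E=0,\qquad B_{F^-}=-C_FD_F,\qquad B_{F^+}=-D_FC_F
\]
that satisfy the following conditions.
\begin{enumerate}
\item[(S1)] No non-zero $B_{E^+}$-invariant subspace lies in $\ker A_E\cap\ker b_E$.
\item[(S2)] No proper $B_{E^-}$-invariant subspace contains $\im A_E$ and $a_E$.
\item[(S3)] Suppose that subspaces $T_X\subset V_X$ are preserved by all $A,B,C,D$ and contain all $a_E$, and that every $A_E$ induces an isomorphism on the quotients $V/T$. Then $T=V$.
\end{enumerate}
Condition (S3) is the numerical form of stability for the character $\prod_X\det$; see \cite[Section~2]{NT} and \cite[Section~3]{SW}. The variety is empty if a multiplicity is negative.

We need two known facts. First, (S1) and (S2) imply that $A_E$ has full rank \cite[Lemma~2.18]{Ta}. Second, if $E$ is the left neighbour of $F$, the Hanany-Witten transition that exchanges them induces an isomorphism of bow varieties \cite[Proposition~7.1]{NT}. By its construction it alters only the middle D3 brane and the maps of $E$ and $F$. The new map $C_F'$ takes values in the old space $V_{E^-}$, and
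\begin{equation}\label{eq:HW}
\im C_F'=\im(A_EC_F)+\im B_{E^-}+\C a_E .
\end{equation}
Moving $F_1$ to the left through $E_n,\dots,E_1$ is called a \emph{rotation}. It is the inverse of [move-2] in \cite{GR}, and it acts by
\begin{equation}\label{eq:rot}
(d,e,f)\mapsto\bigl(d+n-f_1,\ (e_1-1,\dots,e_n-1),\ (f_2,\dots,f_m,f_1-n)\bigr).
\end{equation}
It does not change $N$.

\subsection{Combinatorial codes of strata}
A \emph{Maya set} is a subset $M\subset\Z$ that differs from $\Z_{\le0}$ in finitely many elements. Its \emph{charge} is $\ch M=\#(M\cap\Z_{>0})-\#(\Z_{\le0}\setminus M)$. Its \emph{size} $|M|$ is the number of pairs $i<i'$ with $i\notin M$ and $i'\in M$. Induction on the size gives
\begin{equation}\label{eq:size}
\sum_{i\in M,\ i>0}i-\sum_{i\notin M,\ i\le0}i=|M|+\binom{\ch M+1}{2}.
\end{equation}
Let $\tilde\Delta$ be the set of pairs of integers $\alpha=(i,i')$ with $i<i'$, and let $\Delta$ be its quotient by the shift $(i,i')\mapsto(i+n,i'+n)$. Elements of both sets are called \emph{roots}. The height is $\hgt\alpha=i'-i$, and roots of height one are \emph{simple}.

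\begin{definition}
A \emph{label} $(M,\kappa)$ consists of Maya sets $M=(M_1,\dots,M_m)$ and a finitely supported function $\kappa\colon\Delta\to\Z_{\ge0}$. Put $|\kappa|=\sum_\alpha\kappa_\alpha$. With the convention $x_{i+n}=q^{-1}x_i$, the \emph{weight} of the label is
\[
\prod_{j=1}^m\Bigl(\prod_{i\in M_j,\ i>0}\frac{q}{x_iy_j}\prod_{i\notin M_j,\ i\le0}\frac{x_iy_j}{q}\Bigr)\prod_{\alpha=(i,i')\in\Delta}\Bigl(\frac{x_i}{x_{i'}}\Bigr)^{\kappa_\alpha}.
\]
The set of labels of weight $q^dx^ey^f$ is denoted by $\Lambda(d,e,f)$.
\end{definition}

For a label in $\Lambda(d,e,f)$ we have $\ch M_j=-f_j$. Substituting $q=t^n$, $x_i=t^{n-i}$, $y_j=1$ and using \eqref{eq:size}, we get
\begin{equation}\label{eq:N}
N=\sum_j|M_j|+\sum_\alpha\kappa_\alpha\hgt\alpha .
\end{equation}
In particular $\Lambda(d,e,f)$ is finite.

\subsection{The Chevalley--Eilenberg complex}\label{sec:CE}
Let $\tilde\fn$ be the Lie algebra over $\Q$ spanned by the matrix units $\epsilon_{ii'}$, $(i,i')\in\tilde\Delta$. The Fock space of a given charge has a basis $v_M$ indexed by the Maya sets of that charge. If $i'\in M$ and $i\notin M$, then
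\[
\epsilon_{ii'}v_M=(-1)^{\#\{l\in M:\ i<l<i'\}}\,v_{M\cup\{i\}\setminus\{i'\}},
\]
and otherwise $\epsilon_{ii'}v_M=0$. Let $\cF_f$ be the tensor product of the Fock spaces of charges $-f_1,\dots,-f_m$. The periodic matrices $\sum_{s\in\Z}\epsilon_{i+sn,i'+sn}$ act on $\cF_f$, and they span the Lie algebra $\fn$. Let $\fn^*$ be its graded dual. The Chevalley--Eilenberg complex of $\fn$ with coefficients in $\cF_f\otimes S\fn^*$ is
\[
\CE_f=\textstyle\bigwedge[\xi_\alpha:\alpha\in\Delta]\otimes\Q[\eta_\alpha:\alpha\in\Delta]\otimes\cF_f ,
\]
with the differential determined by the Leibniz rule and
\begin{equation}\label{eq:CE}
\partial\xi_{ii'}=-\sum_{i<l<i'}\xi_{il}\xi_{li'},\qquad
\partial\eta_{ii'}=\sum_{i<l<i'}(\eta_{il}\xi_{li'}-\xi_{il}\eta_{li'}),\qquad
\partial v=\sum_{i<i'}\xi_{ii'}\,\epsilon_{ii'}v .
\end{equation}
A monomial with $\mu$ factors $\xi$ and $\nu$ factors $\eta$ has \emph{bidegree} $(\mu,\nu)$. Its label is $(M,\kappa)$, where $v_M=v_{M_1}\otimes\dots\otimes v_{M_m}$ is its Fock factor and $\kappa_\alpha$ counts its factors $\xi_\alpha$ and $\eta_\alpha$. The monomials with labels in $\Lambda(d,e,f)$ span a finite-dimensional subcomplex $\CE(d,e,f)$. Its cohomology in bidegree $(\mu,\nu)$ is the group $H^\mu(\fn,\cF_f\otimes S^\nu\fn^*)_{d,e}$.

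\subsection{Reduced diagrams}
Call $(d,e,f)$ \emph{reduced} if every $C_F$ is surjective at every point of $\cM(d,e,f)$, and every Maya set occurring in $\Lambda(d,e,f)$ contains $\Z_{\le0}$.

\begin{lemma}\label{lem:reduce}
A rotation preserves the bow variety, the bigraded complex $\CE(d,e,f)$, and the number of labels with a given $\kappa$. Every triple becomes reduced after sufficiently many rotations.
\end{lemma}

\begin{proof}
The map $(M_1,\dots,M_m)\mapsto(M_2,\dots,M_m,M_1+n)$ changes weights according to \eqref{eq:rot} and induces an isomorphism of $\fn$-modules. This proves the first claim. Since $\Lambda(d,e,f)$ is finite, it also shows that the condition on Maya sets eventually holds.

Take a point of $\cM(d,e,f)$. Put $T_{F^-}=\im C_F$ for every $F$. For $i=n,\dots,1$ put successively
\[
T_{E_i^-}=A_{E_i}T_{E_i^+}+\im B_{E_i^-}+\C a_{E_i}.
\]
Every $T_X$ contains $\im B_X$, and $D_FT_{F^-}=\im B_{F^+}$. So $T$ is preserved by all the maps. By (S2) each $A_E$ induces a surjection on $V/T$.

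By \eqref{eq:HW}, the rotation replaces the cokernel $V_{E_n^+}/T_{E_n^+}$ of $C_{F_1}$ by $V_{E_1^-}/T_{E_1^-}$. It leaves the other $C_F$ unchanged. Hence $\sum_F\dim\operatorname{coker}C_F$ does not increase. If it stays the same, all $A_E$ are bijective on $V/T$, so $T=V$ by (S3) and the sum is zero. The sum therefore vanishes after $\sum_Xd_X$ rotations.
\end{proof}

\section{Chains and their normal form}\label{sec:chains}

\subsection{Chains}
We pass to the universal cover of the circle. Number its 5-branes by $p\in\Z$ from left to right, and let $\DD\subset\Z$ be the set of D5 positions. We also list the lifted D5 branes as $E_i$, $i\in\Z$, so that $F_1,\dots,F_m$ lie between $E_0$ and $E_1$. Fix a number $z_p\in\C$ for each $p\notin\DD$, and put $R=\C[z]$.

A \emph{chain} consists of the following data.
\begin{itemize}
\item Finite-dimensional $R$-modules $V_p$, on which $z$ acts by $B_p$. We place $V_p$ to the left of the brane $p$.
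\item For $p\in\DD$, a linear map $A_p\colon V_{p+1}\to V_p$ and elements $a_p\in V_p$, $b_p\in V_{p+1}^*$ with $B_pA_p-A_pB_{p+1}+a_pb_p=0$.
\item For $p\notin\DD$, an $R$-linear map $C_p\colon V_{p+1}\to V_p$.
\end{itemize}

Each brane gives a diagram of $R$-modules $V_p\xleftarrow{\phi_p}\cE_p\xrightarrow{\pi_p}V_{p+1}$ with $\pi_p$ surjective. For $p\notin\DD$ take $\cE_p=V_{p+1}$, $\pi_p=\mathrm{id}$ and $\phi_p=C_p$. For $p\in\DD$ take $\cE_p=R\oplus V_{p+1}$ with
\[
z(g,v)=(zg-b_pv,\,B_{p+1}v),\qquad\pi_p(g,v)=v,\qquad\phi_p(g,v)=g(B_p)a_p+A_pv .
\]
Conversely, an extension of $V_{p+1}$ by $R$ with an $R$-linear map to $V_p$ comes from a unique triple $(A_p,a_p,b_p)$. Indeed, division with remainder by $z-B_{p+1}$ shows that the extension has a unique linear section $\sigma$ for which $z\sigma-\sigma B_{p+1}$ takes values in the constants $\C\subset R$.

Put $K_p=\ker\phi_p$. For $p\in\DD$, the torsion of $\cE_p$ consists of the $(0,v)$ with $b_pB_{p+1}^lv=0$ for all $l\ge0$. So (S1) says precisely that $K_p$ is torsion free.

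Define submodules $T_{pu}\subset V_p$ for $u\ge p-1$ by $T_{p,p-1}=0$ and $T_{pu}=\phi_p\pi_p^{-1}T_{p+1,u}$. Explicitly, $T_{pu}$ equals $A_pT_{p+1,u}+Ra_p$ or $C_pT_{p+1,u}$.

\begin{definition}
A chain is \emph{generated} if $T_{pu}=V_p$ whenever $u-p$ exceeds some constant. It is \emph{admissible} if, in addition, $K_p$ is torsion free for $p\in\DD$ and $(z-z_p)K_p=0$ for $p\notin\DD$.
\end{definition}

A generated chain satisfies (S2), has surjective maps $C_p$, and has no non-trivial automorphisms.

\subsection{The normal form}
An \emph{array} consists of monic polynomials $r_{pu}$ for $p<u$, $u\in\DD$, and polynomials $c^w_{pu}$ for $w\in\DD$, $p\le w<u$. We require that $\deg c^w_{pu}<\deg r_{pu}$, and that $r_{pu}=1$ whenever $u-p$ exceeds some constant.

\begin{proposition}\label{prop:normal}
Isomorphism classes of generated chains are in bijection with arrays. The bijection has the following properties.
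\begin{enumerate}
\item The quotient $T_{pu}/T_{p,u-1}$ is $R/(\prod_{p'<p}r_{p'u})$ for $u\in\DD$, and zero otherwise. In particular $\det(z-B_p)=\prod_{p'<p\le u}r_{p'u}$.
\item The module $K_p$ has generators $s_u$ for $u\in\DD$, $u\ge p$, and defining relations $r_{pu}s_u+\sum_wc^w_{pu}s_w=0$ for $u>p$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the array of a chain.} Let $\Gamma$ be the module of finitely supported sequences $h_p\in\cE_p$ with $\pi_ph_p=\phi_{p+1}h_{p+1}$ for all $p$. Write $\Gamma_{\ge p}$, $\Gamma_{\le u}$ and so on for the submodules with the indicated support, and put $\Gamma_{pu}=\Gamma_{\ge p}\cap\Gamma_{\le u}$.

Let $P_{pu}$ be the module of compatible tuples $(h_p,\dots,h_u)$ with $\pi_uh_u=0$. The map $h\mapsto\phi_ph_p$ on $P_{pu}$ has image $T_{pu}$ and kernel $\Gamma_{pu}$. The map $h\mapsto h_u$ has image $\ker\pi_u$ and kernel $P_{p,u-1}$. This gives an exact sequence
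\[
0\to\Gamma_{pu}/\Gamma_{p,u-1}\to\ker\pi_u\to T_{pu}/T_{p,u-1}\to0 .
\]
For $u\notin\DD$ all terms vanish. For $u\in\DD$ the middle term is $R$, and the first term is the ideal of a monic polynomial $g_{pu}$, equal to $1$ for large $u-p$. Since $\Gamma_{p+1,u}\subset\Gamma_{pu}$, the ratio $r_{pu}=g_{p+1,u}/g_{pu}$ is a polynomial. This gives (1).

Any elements $s_{pu}\in\Gamma_{pu}$ with last component $g_{pu}$ form, for fixed $p$, a basis of $\Gamma_{\ge p}$. We normalize them by induction on $u-p$. The element $s_{uu}$ is unique. For $p<u$ the difference $s_{p+1,u}-r_{pu}s_{pu}$ lies in $\Gamma_{p,u-1}$, and $s_{pu}$ can be changed by any element of $\Gamma_{p,u-1}$. So there is exactly one choice with
\begin{equation}\label{eq:rel}
s_{p+1,u}=r_{pu}s_{pu}+\sum_{p\le w<u}c^w_{pu}s_{pw},\qquad\deg c^w_{pu}<\deg r_{pu}.
\end{equation}
This defines the array.

\emph{Step 2: the array determines the chain.} The projection $\Gamma\to\cE_p$ is onto. To see this, extend a given $h_p$ to an element of $P_{pu}$ for large $u$, which is possible because the chain is generated. Extend it further to $P_{p'u}$ with $p'\ll p$. As $T_{p',p-1}=V_{p'}$, subtracting a suitable element of $P_{p',p-1}$ yields an element of $\Gamma$.

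A sequence that has value zero in $\cE_p$ or in $V_p$ splits into its left and right parts. Therefore
\begin{equation}\label{eq:recover}
\cE_p=\Gamma/(\Gamma_{<p}+\Gamma_{>p}),\qquad V_p=\Gamma/(\Gamma_{<p}+\Gamma_{\ge p}),
\end{equation}
and $\pi_p,\phi_p$ are the quotient maps. The element $1\in R=\ker\pi_u$ is the class of $s_{pu}$ for $p\ll u$. Since \eqref{eq:rel} determines $\Gamma$ with both filtrations, it determines the chain. Moreover $K_p=\Gamma_{\ge p}/\Gamma_{>p}$, which gives (2).

\emph{Step 3: every array occurs.} Given an array, put $g_{pu}=\prod_{p'<p}r_{p'u}$. Let $\Gamma_{\ge p}$ be free on symbols $s_{pu}$, where $u\in\DD$ and $u\ge p$. The maps $\Gamma_{\ge p+1}\to\Gamma_{\ge p}$ defined by \eqref{eq:rel} are triangular with non-zero diagonal entries. Let $\Gamma$ be the union, and let $\Gamma_{\le u}$ be spanned by the $s_{pw}$ with $w\le u$. By triangularity $\Gamma_{<p}\cap\Gamma_{\ge p}=0$, and $s_{pu}\mapsto g_{pu}$ identifies $\Gamma_{\le u}/\Gamma_{<u}$ with $R$ for $u\in\DD$.

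Now \eqref{eq:recover} defines a chain. The images of the $\Gamma_{\le u}$ filter $V_p$ with quotients $R/(g_{pu})$. They lie in the submodules $T_{pu}$, so the chain is generated. The classes of $s_{pu}$ form a compatible sequence supported in $[p,u]$ with last component $g_{pu}$. Thus the polynomials that Step~1 attaches to this chain divide the $g_{pu}$. For fixed $p$ the degrees in both families add up to $\dim V_p$, so the families agree. By the uniqueness in Step~1 we recover the given array.
\end{proof}

\subsection{Varieties of chains}\label{sec:varieties}
Let $\hbar\in\C$. Take $z_p=\hbar j/m$ at the brane $F_j$, and extend by $z_{p+m+n}=z_p+\hbar$. A chain is \emph{periodic} if $V_{p+m+n}=V_p$ as vector spaces, $B_{p+m+n}=B_p+\hbar$, and the other data have period $m+n$. We use the following spaces of admissible chains.
\begin{itemize}
\item $\cX_\hbar(d,e,f)$ consists of the periodic chains whose dimensions are those of the diagram $(d,e,f)$.
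\item $\cY$ consists of the chains of finite total dimension with all $C_p$ bijective.
\item $\cY_j$ consists of the chains of finite total dimension with $\dim\ker C_p=-f_j$ at $F_j$ and all other $C_p$ bijective.
\end{itemize}
The last two are disjoint unions over dimension vectors, and we call these pieces their \emph{components}. Quiver representations of fixed dimension that are generated by framing vectors have a fine moduli variety \cite{Ki}. Our spaces are locally closed in such varieties, and we give them the reduced structure.

Generated chains have no automorphisms. So periodic chains correspond to the arrays that are invariant under the shift by one period combined with $z\mapsto z-\hbar$.

The proof of Proposition~\ref{prop:normal} also works in families over a reduced affine base $\operatorname{Spec}\Bbbk$ on which all $\dim T_{pu}$ are constant. There the $T_{pu}$ are subbundles, and each $T_{pu}/T_{p,u-1}$ is $\Bbbk[z]$ modulo a monic polynomial. The proof divides only by monic polynomials. Hence, for fixed degrees of the $r_{pu}$, the bijection and its inverse are morphisms, also when $\hbar$ varies.

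\begin{lemma}\label{lem:X0}
If $(d,e,f)$ is reduced, then $\cM(d,e,f)\cong\cX_0(d,e,f)$.
\end{lemma}

\begin{proof}
Forgetting the maps $D$ turns a point of $\cM(d,e,f)$ into a periodic chain that satisfies (S1) and $z\ker C_p=0$. Put $T_p=\bigcup_uT_{pu}$. The maps $C_p$ are surjective. The maps $A_p$ are surjective on $V/T$ by (S2), since $T_p+\im A_p$ is $B_p$-invariant. Going once around the circle shows that all these maps are bijective on $V/T$. Also $D_pT_p=D_pC_pT_{p+1}\subset T_{p+1}$. By (S3) we get $T=V$, so the chain is generated.

Conversely, in an admissible periodic chain there is a unique $D_p$ with $D_pC_p=-B_{p+1}$. It satisfies $C_pD_p=-B_p$ and depends algebraically on the chain. Conditions (S2) and (S3) hold because the chain is generated.
\end{proof}

\section{Generating series and stratification}\label{sec:series}

We attach a label to an admissible periodic chain. For $\alpha=(i,i')$ write $r_\alpha$ for the polynomial $r_{pu}$ with $p,u$ the positions of $E_i,E_{i'}$, and put $\kappa_\alpha=\deg r_\alpha$. Let $M_j$ consist of $\Z_{\le0}$ and those $i>0$ for which $r_{pu}\ne1$, where $p,u$ are the positions of $F_j,E_i$. The chains with label $(M,\kappa)$ form the \emph{stratum} $S_{M,\kappa}$.

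Let $\Rat_k$ be the variety of pairs $(r,\gamma)$ of coprime polynomials with $r$ monic of degree $k$ and $\deg\gamma<k$. It is the space of based rational functions of degree $k$.

\begin{theorem}\label{thm:strata}
Let $(d,e,f)$ be reduced. The non-empty strata of $\cX_\hbar(d,e,f)$ are indexed by $\Lambda(d,e,f)$. They are locally closed and form trivial families in $\hbar$. There is a morphism
\[
S_{M,\kappa}\to\prod_\alpha\Rat_{\kappa_\alpha},
\]
with first coordinates $r_\alpha$, which is a composition of Zariski locally trivial affine bundles of total rank $N-|\kappa|$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:normal}(2), the admissibility condition at the brane $p$ involves only the entries $r_{pu},c^w_{pu}$ with this first index. So a stratum is a product over the branes in one period.

Let $p$ be the position of $F_j$. The module $K_p$ has a filtration with quotients $R/(r_{pu})$. If $z-z_p$ kills it, each $r_{pu}$ is $1$ or $z-z_p$. Given this, the $s_u$ with $r_{pu}=1$ vanish and the others form a basis over $\C$. For the latter $(z-z_p)s_u=-\sum_wc^w_{pu}s_w$, with constant coefficients. Thus admissibility means that $c^w_{pu}=0$ whenever $r_{pw}\ne1$. The remaining $|M_j|$ constants are free, and this factor is $\mathbb A^{|M_j|}$.

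Let $p$ be the position of $E_i$. Write the presentation of $K_p$ as
\[
r_ls_l+\sum_{0\le w<l}c_l^ws_w=0\quad(l\ge1),\qquad r_l=r_{(i,i+l)}.
\]
The generators $s_0,\dots,s_l$ and the first $l$ relations present a submodule $K^{(l)}$, and $K^{(0)}=R$. Suppose that $K^{(l-1)}$ is torsion free and has been identified with $R$ by $s_w\mapsto\sigma_w$. Put $\gamma=\sum_wc_l^w\sigma_w$. Then $K^{(l)}=R^2/R(\gamma,r_l)$, which is torsion free exactly when $\gamma$ and $r_l$ are coprime. In that case $s_w\mapsto r_l\sigma_w$, $s_l\mapsto-\gamma$ identifies $K^{(l)}$ with $R$.

The $\sigma_w$ generate the unit ideal. So the map $(R/r_l)^l\to R/r_l$ sending $(c_l^w)_w$ to $\gamma$ is a surjection of vector bundles over the space of $r_l$ and the earlier data. The data up to step $l$ therefore form an affine bundle of rank $(l-1)\deg r_l$ over the product of $\Rat_{\deg r_l}$ with the data up to step $l-1$.

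The total rank is $\sum_j|M_j|+\sum_\alpha\kappa_\alpha(\hgt\alpha-1)$, and the parameters do not involve $\hbar$. The label fixes all $\dim T_{pu}$ and conversely, so the strata are locally closed.

It remains to compare weights with dimensions. By Proposition~\ref{prop:normal}(1), each zero of $r_{pu}$ adds one to the multiplicities between $p$ and $u$. It contributes $-1$ to the charge $e_i$ at $u$. At $p$ it contributes $+1$ to a D5 charge or $-1$ to an NS5 charge. To $d$ it contributes the number of lifts of $E_1^-$ between $p$ and $u$. These are the exponents of the corresponding factor of the weight. So the labels that occur are those of $\Lambda(d,e,f)$, and \eqref{eq:N} gives the rank.
\end{proof}

The same proof applies to the components of $\cY$ and $\cY_j$. There $\kappa$ is a function on $\tilde\Delta$, and there is no Maya set or only $M_j$. We define $N$ by \eqref{eq:N}. It is constant on each component, because $\sum_{p\in\DD}\dim V_p$ equals $N$ on $\cY$ and $N+\binom{1-f_j}{2}$ on $\cY_j$.

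\begin{theorem}\label{thm:motivic}
For every $(d,e,f)$,
\[
[\cM(d,e,f)]=\sum_{(M,\kappa)\in\Lambda(d,e,f)}\LL^N\prod_{\kappa_\alpha>0}\bigl(\LL^{\kappa_\alpha}-\LL^{\kappa_\alpha-1}\bigr).
\]
This is $\LL^N$ times the coefficient of $q^dx^ey^f$ in \eqref{eq:product}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduce} we may assume that the triple is reduced. Sorting all pairs $(r,\gamma)$ by their greatest common divisor gives $\LL^{2k}=\sum_l\LL^l[\Rat_{k-l}]$. Hence $[\Rat_k]=\LL^{2k}-\LL^{2k-1}$ for $k\ge1$. Now apply Lemma~\ref{lem:X0} and Theorem~\ref{thm:strata}.

The sum of the weights of all tuples of Maya sets is the first line of \eqref{eq:product}. A root of weight $w$ contributes the factor $1+\sum_{k\ge1}(\LL^k-\LL^{k-1})w^k=(1-w)/(1-\LL w)$.
\end{proof}

\begin{example}\label{ex:small}
For $e=f=(0,0)$ the coefficients at $d=1$ and $d=2$ are $\LL^2+2\LL+1$ and $\LL^4+2\LL^3+5\LL^2+5\LL+3$. They agree with \cite[Example~7.12]{GR}. The variety $\cM(1,(1,-1),(0))$ has class $\LL^6+\LL^5-\LL^4$, so it has no decomposition into affine cells.
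\end{example}

\section{Cohomology}\label{sec:coh}

Fix a reduced triple $(d,e,f)$ with $\Lambda(d,e,f)\neq\emptyset$.

\subsection{The complex of the stratification}
Let $\cZ$ be $\cX_\hbar(d,e,f)$ or a component of $\cY$ or $\cY_j$. Let $\cZ^k$ be the union of the strata with $|\kappa|=k$.

The functions $\dim T_{pu}$ are lower semicontinuous. So the strata can be ordered in such a way that initial unions are closed. The sum of $\dim T_{uu}$ over $u\in\DD$, taken over one period in the periodic case, is $|\kappa|$ plus a constant. Hence each $\cZ^0\cup\dots\cup\cZ^k$ is closed. The connecting maps make
\[
\cC(\cZ)=\bigoplus_kH_c^*(\cZ^k),\qquad\cC^{\mu,\nu}(\cZ)=H_c^{2N+2\nu+\mu}(\cZ^{\mu+\nu}),
\]
a complex whose differential $\partial$ has bidegree $(1,0)$.

\begin{proposition}\label{prop:complex}
\begin{enumerate}
\item The dimension of $\cC^{\mu,\nu}(\cZ)$ is the number of monomials of bidegree $(\mu,\nu)$ whose label is that of a stratum of $\cZ$.
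\item The cohomology of $\cZ$ is of Hodge--Tate type, and $\gr^W_{2N+2\nu}H_c^{2N+2\nu+\mu}(\cZ)\cong H^\mu(\cC^{\bullet,\nu}(\cZ))$.
\item The complexes $\cC(\cX_\hbar(d,e,f))$, $\hbar\in\C$, are all isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k\ge1$ the space $\Rat_k$ has the homology of the braid group on $2k$ strands \cite{CCMM}. Rationally this is the homology of a circle \cite{Ar}. Over a squarefree $r$, the values of $\gamma$ at the zeros of $r$ identify the fibre of $\Rat_k$ with $(\C^*)^k$, and the resultant of $r$ and $\gamma$ is their product. So the resultant $\Rat_k\to\C^*$ is an isomorphism on rational cohomology.

By Theorem~\ref{thm:strata}, a stratum $S$ is smooth of dimension $N+|\kappa|$. Its cohomology is an exterior algebra with one generator of degree one and type $(1,1)$ for each $\alpha$ with $\kappa_\alpha>0$. The Poincar\'e dual of $H^\mu(S)$ is $H_c^{2N+2\nu+\mu}(S)$ with $\nu=|\kappa|-\mu$, and it has type $(N+\nu,N+\nu)$.

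Consider a non-zero morphism of Hodge structures between subquotients of two such groups that raises the degree by one. It must preserve $\nu$, so it raises $|\kappa|$ by exactly one. Thus the connecting maps between strata inside one $\cZ^k$ vanish, which gives (1). Likewise, the spectral sequence of the filtration by $k$ has no differential after the first, which gives (2).

For (3), let $\hbar$ vary. The strata form trivial families. By the long exact sequences, the groups $H_c^*(\cX_\hbar^k)$ form local systems on $\C$, and $\partial$ is a map of local systems.
\end{proof}

From now on $\hbar=1$. Our task is to identify $\partial$ with \eqref{eq:CE}.

\subsection{Gluing}
The \emph{spectrum} of a chain is the set of eigenvalues of all $B_p$.

\begin{lemma}\label{lem:glue}
Let $U_\iota\subset\C$ be pairwise disjoint. A chain $V$ with spectrum in $\bigcup_\iota U_\iota$ is equivalent to a family of chains $V^\iota$ with spectra in $U_\iota$, only finitely many of which are non-zero at each $p$. The modules $T_{pu}$ and the torsion submodules of the $K_p$ for $V$ are the direct sums of those for the $V^\iota$.
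\end{lemma}

\begin{proof}
Decompose $V_p=\bigoplus_\iota V_p^\iota$ by generalized eigenspaces. The maps $C_p$ are block diagonal. The diagonal blocks of $B_pA_p-A_pB_{p+1}+a_pb_p=0$ are the equations of the $V^\iota$. The other blocks have unique solutions for the off-diagonal blocks of $A_p$, because the spectra are disjoint.

Now invert all polynomials without zeros in $U_\iota$. This turns the diagrams $V_p\leftarrow\cE_p\to V_{p+1}$ of $V$ and of $V^\iota$ into the same diagram. The last claim follows, since localization is exact.
\end{proof}

For an open disc $U$ let $\cY(U)$ and $\cY_j(U)$ be the open sets of chains with spectrum in $U$. In the second case we always centre $U$ at $z_{F_j}=j/m$. Define $\cC$ for these sets by the induced filtration.

Requiring the zeros of $r$ to lie in $U$ does not change the homotopy type of $\Rat_k$, as one sees by dilating $U$. By Theorem~\ref{thm:strata}, Poincar\'e duality and the five lemma, extension by zero gives isomorphisms
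\[
\cC(\cY(U))\cong\cC(\cY)=:\cA,\qquad\cC(\cY_j(U))\cong\cC(\cY_j)=:\cA_j .
\]
For disjoint discs, Lemma~\ref{lem:glue} gives open embeddings
\[
\cY(U)\times\cY(U')\to\cY,\qquad\cY(U)\times\cY_j(U')\to\cY_j .
\]
Under them the polynomials $r_{pu}$ multiply, so $N$ and $|\kappa|$ add. The cross product followed by extension by zero yields maps of bigraded complexes $\cA\otimes\cA\to\cA$ and $\cA\otimes\cA_j\to\cA_j$.

These maps do not change when the discs shrink. They are therefore locally constant in the centres, and so independent of the discs. Exchanging two discs, and enclosing two discs in a larger one, shows that $\cA$ is a graded commutative and associative differential algebra, and that $\cA_j$ is a differential $\cA$-module.

There is a periodic version. Let $\tau$ shift a chain one period to the right and add $1$ to all $B_p$. Choose discs $U_1,\dots,U_{m+k}$ whose integer translates are pairwise disjoint, with $U_j$ centred at $j/m$ for $j\le m$. Gluing all $\tau$-translates of $m+k$ chains gives an open embedding
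\[
\prod_{j=1}^m\cY_j(U_j)\times\prod_{l=1}^k\cY(U_{m+l})\to\cX:=\bigsqcup_{d',e'}\cX_1(d',e',f).
\]
Its image consists of the chains with spectrum in $\bigcup_l(U_l+\Z)$. We obtain maps of bigraded complexes
\[
\Phi_k\colon\cA_1\otimes\dots\otimes\cA_m\otimes\cA^{\otimes k}\to\cC(\cX).
\]
They too are independent of the discs, because the space of allowed centres is connected. Moving a disc next to $U_j$ shows that $\Phi_k$ equals $\Phi_0$ composed with the action of the factors $\cA$ on any of the $\cA_j$. Applying $\tau$ to a factor $\cA$ does not change $\Phi_k$, since $V$ and $\tau V$ produce the same periodic chain. Hence $\Phi_0$ descends to
\begin{equation}\label{eq:Phi}
\Phi\colon\bigl(\cA_1\otimes_\cA\dots\otimes_\cA\cA_m\bigr)\big/\bigl(\tau\omega-\omega:\omega\in\cA\bigr)\to\cC(\cX).
\end{equation}

The space $\cY^1$ is a disjoint union of strata, one for each $\alpha\in\tilde\Delta$, lying in distinct components. Each gives two basis vectors $\xi_\alpha\in\cA^{1,0}$ and $\eta_\alpha\in\cA^{0,1}$, so far defined up to scalars. Similarly $\cY_j^0$ is a disjoint union of affine spaces. It gives a basis $v_M$ of $\cA_j^{0,0}$, indexed by the Maya sets $M\supset\Z_{\le0}$ of charge $-f_j$.

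\begin{lemma}\label{lem:free}
The algebra $\cA$ is freely generated by the odd elements $\xi_\alpha$ and the even elements $\eta_\alpha$. The module $\cA_j$ is free on the $v_M$. The map $\Phi$ is surjective.
\end{lemma}

\begin{proof}
Let $S\subset\cZ^k$ be a stratum with label $(M,\kappa)$. List the $k$ roots of $\kappa$ with multiplicity, choosing lifts to $\tilde\Delta$ in the periodic case. Glue the corresponding strata of $\cY^1$, over $k$ different discs, to the strata of the $\cY_j^0$ given by $M$, if any.

The image $G$ lies in $S$. It is open in $\cZ^k$, because lower semicontinuous functions with constant sum are locally constant. It is defined inside $S$ by the location of the zeros of the $r_\alpha$. So it contains a whole fibre of $S$ over a tuple of squarefree polynomials $r_\alpha$. By the description of $H^*(S)$ through resultants, restriction to this fibre is injective. Dually, $H_c^*(G)\to H_c^*(S)$ is surjective.

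Descending induction along the order of the strata now shows that the images of the groups $H_c^*(G)$ span $H_c^*(\cZ^k)$. Thus monomials in the generators span $\cA$, $\cA_j$ and $\cC(\cX)$. In the first two cases they are independent by Proposition~\ref{prop:complex}(1).
\end{proof}

\subsection{The differential}
The differential is determined by two families of small varieties.

\begin{lemma}\label{lem:small}
The component of $\cY$ that carries $\xi_\alpha$ and $\eta_\alpha$ is $\C^*\times\mathbb A^{2\hgt\alpha-1}$. The component of $\cY_j$ that carries $v_M$ is $\mathbb A^{2|M|}$.
\end{lemma}

\begin{proof}
Identify spaces joined by a bijective $C_p$. For $\alpha=(i,i')$ the non-zero spaces are lines between $E_i$ and $E_{i'}$. The maps $A_p$ have full rank. So admissibility means that the inner $A_p$, the vector $a$ at $E_{i'}$ and the covector $b$ at $E_i$ are non-zero. Normalize these $A_p$ and this $a$ to $1$. The free parameters are $b\in\C^*$ at $E_i$, one of the scalars $B_p$, and the pairs $(a_p,b_p)$ at the $\hgt\alpha-1$ inner branes.

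For $v_M$ the spaces left of $F_j$ vanish, and $B$ is the scalar $z_{F_j}$ on the space to its right. Moving right, the dimension drops by one at $E_i$ if $i\in M$, and is unchanged otherwise. In the first case $(A_p,a_p)\colon V_{p+1}\oplus\C\to V_p$ is an isomorphism, by full rank and (S2). Then $B_p$ determines $B_{p+1}$ and $b_p$. In the second case $A_p$ is an isomorphism, and the pair $(a_p,b_p)$ is arbitrary and determines $B_{p+1}$. These isomorphisms provide canonical bases of all the spaces, and they imply admissibility. The free pairs have $2|M|$ coordinates in total.
\end{proof}

\begin{proposition}\label{prop:diff}
The generators $\xi_\alpha,\eta_\alpha,v_M$ can be scaled so that the differentials of $\cA$ and $\cA_j$ are given by \eqref{eq:CE}, with roots in $\tilde\Delta$, and so that $\tau$ shifts the indices of $\xi$ and $\eta$ by $n$.
\end{proposition}

\begin{proof}
Let $\mathfrak l$ and $\mathfrak l'$ be the graded duals of $\cA^{1,0}$ and $\cA^{0,1}$. By Lemma~\ref{lem:free} and $\partial^2=0$, the space $\mathfrak l$ is a Lie algebra, $\mathfrak l'$ and $\cA_j^{0,0}$ are $\mathfrak l$-modules, and $\cA$ and $\cA_j$ are the associated Chevalley--Eilenberg complexes. Everything is graded by dimension vectors. Both $\mathfrak l$ and $\mathfrak l'$ have one basis vector for each root.

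By Lemma~\ref{lem:small} and Proposition~\ref{prop:complex}(2), the complex of the component of $\alpha$ has cohomology only in bidegrees $(0,\hgt\alpha)$ and $(1,\hgt\alpha-1)$. That of $M$ has cohomology only in bidegree $(0,|M|)$. No generator is a boundary. Therefore
\begin{equation}\label{eq:nonzero}
\partial\xi_\alpha\ne0\ \text{ and }\ \partial\eta_\alpha\ne0\quad\text{if }\hgt\alpha\ge2,\qquad\partial v_M\ne0\quad\text{if }|M|>0 .
\end{equation}

The component of the simple root $(i,i+1)$ is $\C\times\C^*$, with coordinates $B$ and $ba$. Let $\eta_i$ and $\xi_i$ be Poincar\'e dual to a point and to the positive loop in $\C^*$. Glue chains $(B',a',b')$ and $(B'',a'',b'')$ for the roots $(i,i+1)$ and $(i+1,i+2)$. The $\C^*$-coordinate of the result is
\[
b'Aa''=\frac{(b'a')(b''a'')}{B''-B'}.
\]
So the loops dual to $\xi_i\eta_{i+1}$ and $\eta_i\xi_{i+1}$ are homologous in the component of $(i,i+2)$. This component has just two strata, and it follows that
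\begin{equation}\label{eq:two}
\partial\eta_{i,i+2}\ \text{ is a non-zero multiple of }\ \eta_i\xi_{i+1}-\xi_i\eta_{i+1}.
\end{equation}
Let $X_i\in\mathfrak l$ and $Y_i\in\mathfrak l'$ be dual to $\xi_i$ and $\eta_i$. We identify the three structures in turn.

\emph{The Lie algebra.} By \eqref{eq:nonzero} the $X_i$ generate $\mathfrak l$. They satisfy the Serre relations, since the weights of these relations are not roots. So $\epsilon_{i,i+1}\mapsto X_i$ defines a surjection $\tilde\fn\to\mathfrak l$. It is an isomorphism by dimensions.

\emph{The module $\mathfrak l'$.} By \eqref{eq:nonzero} it is generated by the $Y_i$. By \eqref{eq:two} we have $X_iY_{i+1}=-X_{i+1}Y_i$. Let $\mathcal U$ be the universal graded module with these generators and relations in which only roots occur as weights. A non-zero word in $\mathcal U$ starts from some $Y_i$ and enlarges an interval one step at a time, to the left or to the right. Steps to the left commute with steps to the right. So a word of given weight depends only on $i$. By the relation, the words for $i$ and $i+1$ agree up to sign. Thus the weight spaces of $\mathcal U$ have dimension at most one. Both $\mathfrak l'$ and the adjoint module are quotients of $\mathcal U$ in which every root occurs. Hence they are isomorphic, with $Y_i\mapsto\epsilon_{i,i+1}$.

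\emph{The module $\cA_j^{0,0}$.} Put $c=-f_j$. By \eqref{eq:nonzero} its graded dual is generated by the covector $v^*$ of the Maya set $\Z_{\le c}$. The weights force $X_iv^*=0$ for $i\ne c$, and $X_c^2v^*=0$. These are the defining relations of the dual Fock space, which is a fundamental module; see \cite[Corollary~10.4]{Ka}, applied on finite intervals of indices. So $\cA_j^{0,0}$ embeds in the Fock space. By weights its image is the span of the $v_M$ with $M\supset\Z_{\le0}$.

Finally, $\tau$ is an automorphism of the differential algebra $\cA$ that sends $\xi_i,\eta_i$ to $\xi_{i+n},\eta_{i+n}$. The $X_i$ and $Y_i$ generate $\mathfrak l$ and $\mathfrak l'$, so $\tau$ is the shift by $n$.
\end{proof}

\begin{theorem}\label{thm:cohomology}
For every $(d,e,f)$ the cohomology of $\cM(d,e,f)$ is of Hodge--Tate type. The space $\gr^W_{2N+2\nu}H_c^{2N+2\nu+\mu}(\cM(d,e,f))$ is isomorphic to the cohomology of $\CE(d,e,f)$ in bidegree $(\mu,\nu)$.
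\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduce} we may take the triple reduced. If there are no labels, both sides vanish. Otherwise, by Lemma~\ref{lem:free} and Proposition~\ref{prop:diff}, the source of \eqref{eq:Phi} is the subcomplex of $\CE_f$ in which all $M_j$ contain $\Z_{\le0}$. Its part of weight $q^dx^ey^f$ is all of $\CE(d,e,f)$, because the triple is reduced. So $\Phi$ restricts to a surjection
\[
\CE(d,e,f)\to\cC(\cX_1(d,e,f)).
\]
It is bijective by Proposition~\ref{prop:complex}(1). Parts (2) and (3) of that proposition and Lemma~\ref{lem:X0} complete the proof.
\end{proof}

\section{Stabilization and odd cohomology}\label{sec:appl}

Give the generators of $\CE_f$ the degrees
\[
\deg\xi_\alpha=2\hgt\alpha-1,\qquad\deg\eta_\alpha=2\hgt\alpha-2,\qquad\deg v_M=2\sum_j|M_j| .
\]
By \eqref{eq:N}, a monomial of bidegree $(\mu,\nu)$ in $\CE(d,e,f)$ has degree $2N-2\nu-\mu$. By Poincar\'e duality this grading computes the ordinary homology of $\cM(d,e,f)$. A class of degree $g$ is dual to a cohomology class of Hodge weight $g+\mu$.

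\subsection{Stabilization}
We normalize the virtual Poincar\'e polynomial as in \cite[Example~7.12]{GR}: it is $\LL^{-2N}[\cM(d,e,f)]$ evaluated at $\LL=t^{-2}$.

\begin{theorem}\label{thm:stable}
Fix $e,f$, and let $d_0$ be the least $d$ for which $\cM(d,e,f)$ is non-empty. Put $s=2(d-d_0)$ if $n\ge2$, and $s=d-d_0$ if $n=1$. The series $\prod_{l\ge1}(1-t^{2l})^{-m}$ agrees with the virtual Poincar\'e polynomial of $\cM(d,e,f)$ in degrees at most $s$, and with its ordinary Poincar\'e polynomial in degrees less than $s$.
\end{theorem}

\begin{proof}
Divide $q^dx^ey^f$ by the weight of the tuple $(\Z_{\le-f_j})_j$. The result is $\prod_{i=1}^n(x_i/x_{i+1})^{k_i}$ for unique integers $k_i$, and raising $d$ by one raises each $k_i$ by one. There is a label exactly when all $k_i\ge0$. Hence $\min_ik_i=d-d_0$.

The $\eta_\alpha$ with $\alpha$ simple are cycles of degree zero. Setting them equal to $1$ gives a quotient complex $\overline{\CE}$ of $\CE_f$, which is finite-dimensional in each degree. The complex $\CE(d,e,f)$ embeds in it. The image is spanned by the monomials in the remaining generators whose weight contains the $i$th simple root at most $k_i$ times, for every $i$.

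A root of height $h$ contains a given simple root at most $\lceil h/n\rceil$ times, and $v_M$ contains it at most $\sum_j|M_j|$ times. So a monomial of degree $g$ in $\overline{\CE}$ contains it at most $g$ times. If $n\ge2$, it contains it at most $(g+1)/2$ times, since each $\xi_\alpha$ occurs at most once. The embedding is therefore bijective in degrees at most $s$. It induces an isomorphism on homology in degrees less than $s$, and also in Hodge weights at most $s$.

It remains to compute the homology of $\overline{\CE}$. Put $J_l=\sum_i\epsilon_{i,i+l}$. Sending $\xi_\alpha,\eta_\alpha$ to variables $\bar\xi_{\hgt\alpha},\bar\eta_{\hgt\alpha}$ defines a map of complexes
\[
\overline{\CE}\to\Bigl(\textstyle\bigwedge[\bar\xi_l:l\ge1]\otimes\Q[\bar\eta_l:l\ge2]\otimes\cF_f,\ \ \sum_l\bar\xi_lJ_l\Bigr).
\]
Filter both sides by the number of factors $\xi,\eta$. The graded differential vanishes on the right. On the left it is
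\[
\eta_{i,i+l+1}\mapsto\xi_{i+1,i+l+1}-\xi_{i,i+l}\qquad(l\ge1).
\]
For each $l$ this is the cellular chain complex of an $n$-gon, and its homology maps isomorphically onto the span of $\bar\eta_{l+1}$ and $\bar\xi_l$. So our map is a quasi-isomorphism.

By the boson--fermion correspondence \cite[Section~14.10]{Ka}, each Fock space is a polynomial ring with one variable in each degree $2l$, and $J_l$ differentiates in that variable. After a linear change of variables, $\cF_f$ has $m$ variables in each degree $2l$, and $J_l$ differentiates in the first of them. By the Poincar\'e lemma the homology lies in $\mu=0$. It is the polynomial ring on the other $m-1$ variables and $\bar\eta_{l+1}$, all of degree $2l$, for $l\ge1$.
\end{proof}

For $e=f=(0,0)$ the virtual range is the one observed in \cite[Example~7.12]{GR}.

\subsection{Odd cohomology}

\begin{theorem}\label{thm:odd}
Suppose that
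\begin{equation}\label{eq:almost}
-1\le e_{i'}-e_i\le m+1\qquad\text{for all }1\le i<i'\le n .
\end{equation}
Then for all $d,f$ the cohomology of $\cM(d,e,f)$ is pure and lies in even degrees, so Theorem~\ref{thm:motivic} gives its Poincar\'e polynomial. If \eqref{eq:almost} fails, then $\cM(d,e,f)$ has odd cohomology for some $d$ and $f$.
\end{theorem}

\begin{proof}
Extend $e$ by $e_{i+n}=e_i+m$. Then \eqref{eq:almost} says that $e_i\le e_{i'}+1$ for all integers $i<i'$.

Assume this. We show by induction on $N$ that $\CE(d,e,f)$ has no cohomology with $\mu>0$, which is equivalent to purity. The complex is zero if $N<0$. If the extended sequence is non-decreasing, the bow variety is a quiver variety \cite[Theorem~4.1]{GR}, and its cohomology is pure \cite{Ha}.

Otherwise $n\ge2$ and $e_i=e_{i+1}+1$ for some $i$. The transition [move-1] of \cite{GR} shifts the extended sequence and preserves the variety and $N$. So we may take $i=1$. Let $e'=(e_2,e_1,e_3,\dots,e_n)$. It satisfies \eqref{eq:almost} and lowers $N$ by one. Multiplication by $\eta_{12}$ embeds $\CE(d,e',f)$ in $\CE(d,e,f)$, and it suffices to show that the quotient is acyclic.

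We use the rank one argument familiar from \cite{Br}. Let $\mathfrak u\subset\fn$ be spanned by the root vectors other than the one for $(1,2)$. Let $W$ be the Chevalley--Eilenberg complex of $\mathfrak u$ with coefficients in $\cF_f\otimes S\mathfrak u^*$. The periodic versions of $\epsilon_{12}$ and $\epsilon_{21}$ generate a copy of $\mathfrak{sl}_2$. It acts locally finitely on $W$, with weight $e_2-e_1$ on $W_{d,e}$. Up to a shift, our quotient is the cone of the raising operator $W_{d,e}\to W_{d,e'}$. This operator goes from weight $-1$ to weight $1$, so it is bijective.

Now suppose that $e_i\ge e_{i'}+2$ for a root $\alpha=(i,i')$. We may take $1\le i\le n$ and $i'=i_0+ln$ with $1\le i_0\le n$; then $i_0\neq i$. Apply \eqref{eq:size} to the Maya set $\{ms+j:1\le j\le m,\ s<c_{kj}\}$ for each row $k$ of a matrix $c$ in \eqref{eq:GR}. Summing over the rows shows that
\begin{equation}\label{eq:ineq}
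\chi(\cM(d,e,f))\ne0\quad\Longrightarrow\quad md+\sum_j(j-1)f_j\ge\sum_{k=1}^n\binom{e_k}{2}.
\end{equation}
For any row sums there is a matrix for which all these Maya sets have size zero, and it gives a triple with equality and $\chi\ne0$.

Take such a triple $(d',e',f)$, where $e'$ arises from $e$ by lowering $e_i$ and raising $e_{i_0}$ by one. Adding $\alpha$ to one of its labels shows that $\cM(d'+l,e,f)$ is non-empty. In passing to this triple, the left side of \eqref{eq:ineq} grows by $ml$, while the right side grows by $e_i-1-e_{i_0}\ge ml+1$. So this non-empty variety has Euler number zero, and it must have odd cohomology.
\end{proof}

Condition \eqref{eq:almost} is weaker than the quiver-like condition of \cite[Section~7.5]{GR}. For example, $e=(1,0,2,1)$ satisfies it for every $m$ but is not quiver-like.

\begin{thebibliography}{99}

\bibitem{Ar} V.~I. Arnold, \emph{On some topological invariants of algebraic functions}, Trans. Moscow Math. Soc. \textbf{21} (1970), 30--52.

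\bibitem{BM} C.~P. Boyer and B.~M. Mann, \emph{Monopoles, non-linear $\sigma$ models, and two-fold loop spaces}, Comm. Math. Phys. \textbf{115} (1988), 571--594.

\bibitem{BFK} A.~Braverman, M.~Finkelberg, and D.~Kazhdan, \emph{Affine Gindikin-Karpelevich formula via Uhlenbeck spaces}, arXiv:0912.5132.

\bibitem{BG} A.~Braverman and D.~Gaitsgory, \emph{Deformations of local systems and Eisenstein series}, Geom. Funct. Anal. \textbf{17} (2008), 1788--1850.

\bibitem{Br} B.~Broer, \emph{Line bundles on the cotangent bundle of the flag variety}, Invent. Math. \textbf{113} (1993), 1--20.

\bibitem{BEMSV} J.~Bryan, B.~Elek, F.~Manners, G.~Salafatinos, and R.~Vakil, \emph{The motivic class of the space of genus $0$ maps to the flag variety}, arXiv:2601.07222.

\bibitem{Ch} S.~Cherkis, \emph{Instantons on gravitons}, Comm. Math. Phys. \textbf{306} (2011), 449--483.

\bibitem{CCMM} F.~R. Cohen, R.~L. Cohen, B.~M. Mann, and R.~J. Milgram, \emph{The topology of rational functions and divisors of surfaces}, Acta Math. \textbf{166} (1991), 163--221.

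\bibitem{CV} A.~Conca and G.~Valla, \emph{Canonical Hilbert-Burch matrices for ideals of $k[x,y]$}, Michigan Math. J. \textbf{57} (2008), 157--172.

\bibitem{FT} G.~D. Forney and M.~D. Trott, \emph{The dynamics of group codes: state spaces, trellis diagrams, and canonical encoders}, IEEE Trans. Inform. Theory \textbf{39} (1993), 1491--1513.

\bibitem{GR} \'A.~Gyenge and R.~Rim\'anyi, \emph{Fixed point counts and motivic invariants of bow varieties of affine type A}, with an appendix by G.~Harcos, arXiv:2409.03859.

\bibitem{Ha} T.~Hausel, \emph{Kac's conjecture from Nakajima quiver varieties}, Invent. Math. \textbf{181} (2010), 21--37.

\bibitem{Ji} Y.~Ji, \emph{Bow varieties as symplectic reductions of $T^*(GL_n/P)$}, with an appendix by M.~Franz, arXiv:2312.04696.

\bibitem{Ka} V.~G. Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{Ki} A.~D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. \textbf{45} (1994), 515--530.

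\bibitem{KP} V.~Krylov and I.~Perunov, \emph{Almost dominant generalized slices and convolution diagrams over them}, arXiv:1903.08277.

\bibitem{Ku} A.~Kuznetsov, \emph{The Laumon's resolution of Drinfeld's compactification is small}, arXiv:alg-geom/9610019.

\bibitem{Na} H.~Nakajima, \emph{Towards geometric Satake correspondence for Kac-Moody algebras -- Cherkis bow varieties and affine Lie algebras of type $A$}, arXiv:1810.04293.

\bibitem{NT} H.~Nakajima and Y.~Takayama, \emph{Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type $A$}, Selecta Math. \textbf{23} (2017), 2553--2633.

\bibitem{NY} H.~Nakajima and K.~Yoshioka, \emph{Lectures on instanton counting}, CRM Proc. Lecture Notes, vol.~38, Amer. Math. Soc., 2004, 31--101.

\bibitem{Sl} W.~Slofstra, \emph{A Brylinski filtration for affine Kac-Moody algebras}, Adv. Math. \textbf{229} (2012), 968--983.

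\bibitem{SW} C.~Stroppel and T.~Wehrhan, \emph{Existence and orthogonality of stable envelopes for bow varieties}, arXiv:2312.03144.

\bibitem{Ta} Y.~Takayama, \emph{Nahm's equations, quiver varieties and parabolic sheaves}, Publ. Res. Inst. Math. Sci. \textbf{52} (2016), 1--41.

\end{thebibliography}

\end{document}
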